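\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Dom}{\mathcal{O}}
\newcommand{\Do}{\mathsf{D}}
\newcommand{\Ls}{\mathbb{L}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\NM}{\mathcal{N}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\mathrm{d}}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
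\numberwithin{equation}{section}

\title[Navier--Stokes with boundary noise: an elementary proof]
{An Elementary Proof of Global Well-Posedness\\ and Interior Regularity for
2D Navier--Stokes Equations with Stochastic Wind Stress}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Agresti and Luongo proved that the 2D Navier--Stokes equations in a periodic
channel, driven by a white-in-time shear stress on the upper wall, are globally
well-posed and smooth in space away from the walls. We give short proofs of both
theorems, under a weaker assumption on the noise. The $H^\infty$-calculus, the
$L^q$-theory of the Stokes system and stochastic maximal regularity are replaced
by one kernel estimate, which follows from the one-dimensional Gaussian and the
$L^2$ Stokes semigroup.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

It has been known since the work of Da Prato and Zabczyk \cite{DZ93} that white
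noise in a boundary condition makes the solution of a parabolic equation rough
near the boundary. For a fluid, the question is whether enough integrability
survives to control the convective term. Binz, Hieber, Hussein and Saal
\cite{BHHS} obtained local solutions of the primitive equations with such a noise,
and Agresti and Luongo \cite{AL} obtained global solutions of the 2D
Navier--Stokes equations. This note gives a simpler proof of the results of
\cite{AL}.

Let $T,a>0$ and let $\Dom=\T\times(0,a)$ be the periodic channel, with coordinates
$(x,z)$, bottom $\Gamma_b=\T\times\{0\}$ and top $\Gamma_u=\T\times\{a\}$. The
system is
\begin{equation}\label{eq:NS}
\left\{
\begin{aligned}
\partial_t u+u\cdot\nabla u+\nabla P&=\Delta u,\quad \div u=0
   &&\text{on }(0,T)\times\Dom,\\
u&=0&&\text{on }(0,T)\times\Gamma_b,\\
\partial_z u_1&=h_b\dot W_{\HH},\quad u_2=0&&\text{on }(0,T)\times\Gamma_u,\\
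u(0)&=u_0&&\text{on }\Dom .
\end{aligned}\right.
\end{equation}
It models a vertical section of an ocean under a rapidly fluctuating wind. We
refer to \cite{AL} for the physical background.

\subsection{Main Results}
Let $W_\HH$ be a cylindrical Brownian motion on a separable Hilbert space $\HH$,
over a complete filtered probability space
$(\Omega,\mathcal F,(\mathcal F_t)_{t\ge0},\mathbf P)$. We identify $\Gamma_u$
with $\T$. As in \cite{AL}, $W^{-\alpha,q}$ means the Besov space
$B^{-\alpha}_{q,q}$, also for $\alpha=0$.

\begin{hypothesis}\label{hyp}
The exponents $q\in(2,\infty)$, $p\in(4,\infty)$ and $\alpha$ satisfy
\[
0\le\alpha<\min\Big\{\frac14,\ \frac12-\frac1q,\ \frac12-\frac2p\Big\}.
\]
The process $h_b$ is progressively measurable with values in
$X:=W^{-\alpha,q}(\T;\HH)$, and $h_b\in L^p(0,T;X)$ almost surely.
\end{hypothesis}

\begin{remark}
The conditions of \cite[Hypothesis 1.1]{AL} are $q>2$, $p>2q$,
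$0\le\alpha<\frac1q-\frac2p$ and $\alpha<\frac12-\frac1q$. They imply ours:
we have $\frac1q<\frac12$, and adding the two upper bounds on $\alpha$ gives
$\alpha<\frac14$.
\end{remark}

Solutions are defined through the Da Prato--Debussche splitting $u=v+w$
\cite{DD}. Let $H$, $V$, $\Ls^4$ be the solenoidal $L^2$, $H^1$, $L^4$ spaces, $A$
the Stokes operator, $S(t)=e^{-tA}$, $\NM$ the Neumann map and $B$ the convective
term; all are defined in Section~\ref{sec:prelim}. The \emph{mild solution} of the
Stokes problem with the boundary conditions of \eqref{eq:NS} and zero initial
value is
\begin{equation}\label{eq:w}
w(t)=A\int_0^tS(t-s)\NM h_b(s)\,\dd W_\HH(s),\qquad t\in[0,T].
\end{equation}
The remainder has homogeneous boundary conditions and should solve
\begin{equation}\label{eq:v}
v'+Av+B(v+w,v+w)=0\ \text{ in }L^2(0,T;V^*),\qquad v(0)=u_0 .
\end{equation}

\begin{definition}[{\cite[Definition 1.3]{AL}}]\label{def}
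A weak solution of \eqref{eq:NS} is a process $u=v+w$, where $w$ satisfies
\eqref{eq:w}, $v$ satisfies \eqref{eq:v}, almost surely
\[
u,w\in C([0,T];H)\cap L^4(0,T;\Ls^4),\qquad v\in C([0,T];H)\cap L^2(0,T;V),
\]
and the three processes are progressively measurable in these topologies.
\end{definition}

\begin{theorem}[Global well-posedness]\label{thm:main}
Under Hypothesis~\ref{hyp}, problem \eqref{eq:NS} has exactly one weak solution
for each $u_0\in H$.
\end{theorem}

This contains \cite[Theorem 1.4]{AL}. The difficulty is to show that $w$ belongs
to $L^4(0,T;\Ls^4)$. The embedding $H^{1/2}\subset L^4$ does not give this, because
$w$ has less than half a derivative in $L^2$. We use instead the shape of the
flow $AS(t)\NM g$ produced by an impulsive stress $g$. Up to a harmless remainder
it is an explicit boundary layer, built from the product of a Gaussian in $z$ and
the heat flow of $g$ in $x$, and its $L^4$ norm can be read off.

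\begin{remark}[Comparison with the literature]\
\begin{enumerate}[leftmargin=*]
\item The proof in \cite{AL} establishes a bounded $H^\infty$-calculus for the
Stokes operator on $L^q$, identifies the domains of its fractional powers, proves
$W^{1,q}$ and $W^{2,q}$ estimates for $\NM$, and then applies stochastic maximal
regularity \cite{NVW}. Here Lemma~\ref{lem:kernel} and the
Burkholder--Davis--Gundy inequality take the place of all four steps. The later
paper \cite{ABL}, on fractional Dirichlet noise, also relies on maximal regularity
in $L^q$.
\item Heat kernel bounds are a familiar tool for scalar equations with boundary
noise, see e.g.\ \cite{So}. The work closest to ours in method is that of
Z\"ochling \cite{Zo} on the primitive equations, which combines an explicit
boundary heat kernel with the Burkholder--Davis--Gundy and Minkowski
inequalities. There the wind profiles are smooth and deterministic, the bottom
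carries a Neumann condition, and the hydrostatic projection commutes with the
Laplacian. Lemma~\ref{lem:kernel} deals with the no-slip bottom, where
commutation fails, and with rough profiles.
\item The individual devices are classical. Removing the pressure by a time
integral of the heat kernel goes back to Oseen \cite{Os}, and cutting off a stream
function to Hopf \cite{Ho}. Continuity in time comes from the factorization method
\cite{DKZ}. The $L^4$ fixed point for \eqref{eq:v} follows
\cite[Chapter 15]{DZ96}; we claim no novelty for it and include it for
completeness.
\end{enumerate}
\end{remark}

The second result contains \cite[Theorem 1.7]{AL}.

\begin{theorem}[Interior regularity]\label{thm:int}
Under Hypothesis~\ref{hyp}, the weak solution belongs almost surely to
$C([t_0,T];C^\infty(\Dom_0;\R^2))$ whenever $0<t_0<T$ and $\Dom_0\subset\Dom$ has
positive distance from $\partial\Dom$.
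\end{theorem}

As in \cite{AL}, we use that $\curl w$ solves the heat equation and then run
Serrin's vorticity bootstrap \cite{Se}. We apply the bootstrap to $u$ itself, so
that a single lemma serves at every order. That lemma rests on the local smallness
of a critical norm, as in Struwe \cite{St} and Takahashi \cite{Ta}.

Section~\ref{sec:prelim} contains the setting and the kernel estimate.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:wp} and
Theorem~\ref{thm:int} in Section~\ref{sec:int}. Remark~\ref{rem:q2} extends both
to the case $q=2$, $\alpha=0$, which is excluded in \cite{AL}.

\subsubsection{Notation}
The norm and scalar product of $L^2(\Dom)$ are $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$; the brackets also denote dualities. We write
$\|\cdot\|_r$ for the norm of $L^r(\Dom)$. Constants in $\lesssim$ may depend on
$a$, $T$ and the exponents. We put $\nabla^\perp=(\partial_z,-\partial_x)$ and
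$\curl f=\partial_zf_1-\partial_xf_2$. The heat semigroup on $\T$ is
$e^{t\partial_x^2}$.

We identify $\HH$ with (a subspace of) $\ell^2$. Linear operators act on
$\HH$-valued functions $f=(f^n)$ coordinate by coordinate, and the $L^r$ norm of
$f$ is that of $|f|=(\sum_n|f^n|^2)^{1/2}$. Thus $\|f\|$ is the Hilbert--Schmidt
norm of $f$ as an operator $\HH\to L^2$, and Minkowski's inequality gives
\begin{equation}\label{eq:mink}
\|f\|_r^2\le\sum_n\|f^n\|_r^2,\qquad r\ge2 .
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{The Stokes operator}
Let $H$ be the orthogonal complement of
$\{\nabla\varphi:\varphi\in C^\infty(\overline\Dom)\}$ in $L^2(\Dom;\R^2)$, and
let $\p$ be the orthogonal projection onto $H$. Set
\[
\Ls^4=H\cap L^4,\qquad V=\{f\in H\cap H^1: f|_{\Gamma_b}=0\},\qquad
\|f\|_V=\|\nabla f\| .
\]
Let $\mathcal V$ consist of the smooth divergence-free fields on $\overline\Dom$
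that vanish near $\Gamma_b$ and satisfy $f_2=\partial_zf_1=0$ on $\Gamma_u$. It is
dense in $H$ and in $V$. To see this, reflect $f$ across $\Gamma_u$ ($f_1$ evenly,
$f_2$ oddly), extend it by zero, replace it by
$(f_1,\kappa^{-1}f_2)(x,a+\kappa(z-a))$ with $\kappa\downarrow1$, and mollify with
a radial kernel.

The Stokes operator $A:V\to V^*$ is given by
$\langle Af,\phi\rangle=\langle\nabla f,\nabla\phi\rangle$. Its part in $H$, with
domain $\Do(A)$, is positive and self-adjoint with compact inverse. By Green's
formula, $\mathcal V\subset\Do(A)$ and $A=-\p\Delta$ on $\mathcal V$. The spectral
theorem gives $\|S(t)f\|_V\le t^{-1/2}\|f\|$. Together with the
Gagliardo--Nirenberg inequality
\begin{equation}\label{eq:GN}
\|f\|_r\lesssim\|f\|^{2/r}\|\nabla f\|^{1-2/r},\qquad f\in V,\quad 2\le r<\infty,
\end{equation}
this yields
\begin{equation}\label{eq:S}
\|S(t)f\|_r\lesssim t^{-\frac12+\frac1r}\|f\|,\qquad f\in H .
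\end{equation}
By \eqref{eq:mink}, the bound \eqref{eq:S} also holds for $\HH$-valued $f$.

\subsection{The Neumann map}
For $\phi\in V$, the trace theorem says that $z\mapsto\phi(\cdot,z)$ is continuous
from $[0,a]$ to $H^{1/2}(\T)$, with norm $\lesssim\|\phi\|_V$. Hence for
$g\in H^{-1/2}(\T)$ there is a unique $\NM g\in V$ such that\footnote{This is the
sign given by Green's formula. The opposite sign, printed in \cite[(2.4)]{AL},
amounts to replacing $h_b$ by $-h_b$.}
\[
\langle\nabla\NM g,\nabla\phi\rangle=\langle g,\phi_1(\cdot,a)\rangle,
\qquad\phi\in V .
\]
It is the steady Stokes flow with shear stress $g$ on $\Gamma_u$. The kernel of
\eqref{eq:w} is $K(t):=AS(t)\NM$, and self-adjointness gives
\begin{equation}\label{eq:K}
\langle K(t)g,f\rangle=\langle g,(S(t)f)_1(\cdot,a)\rangle,\qquad f\in H,\ t>0 .
\end{equation}
The following lemma is the main step of the paper.

\begin{lemma}[Kernel estimate]\label{lem:kernel}
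For $2\le r<\infty$, $g\in H^{-1/2}(\T;\HH)$ and $0<t\le T$,
\[
\|K(t)g\|_r\lesssim t^{-\frac12+\frac1{2r}}\|e^{t\partial_x^2/2}g\|_{L^r(\T)}
+t^{-\frac12+\frac1r}\|g\|_{H^{-1/2}(\T)} .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: An explicit flow that ignores the bottom.}
Write $y=a-z$ and $G_t(y)=(\pi t)^{-1/2}e^{-y^2/4t}$, so that
$\int_0^\infty G_t\,\dd y=1$. Define
\[
\theta(t)=G_t(y)\,e^{t\partial_x^2}g,\qquad
\psi(t)=-\int_t^\infty\partial_z\theta(s)\,\dd s .
\]
As $s\to\infty$, uniformly on $\overline\Dom$, we have $\theta(s)\to0$ and each
derivative of $\theta$ of positive order is $O(s^{-3/2})$. So $\psi$ is smooth for
$t>0$ and we may differentiate under the integral. From
$\partial_t\theta=\Delta\theta$ we get
\begin{equation}\label{eq:psi}
\partial_t\psi=\Delta\psi,\qquad
\nabla^\perp\psi=(\theta,0)+\nabla\int_t^\infty\partial_x\theta(s)\,\dd s .
\end{equation}
Since $G_s$ is even, $\psi=\partial_z^2\psi=0$ on $\Gamma_u$.

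\emph{Step 2: Two bounds for $\psi$.}
For $0\le y\le a$ and $s\ge t$, differentiation of the Gaussian and Young's
convolution inequality give
\begin{gather*}
(1+s^{-1/2})|G_s'(y)|+|G_s''(y)|\lesssim s^{-3/2}e^{-y^2/8s},\\
\|e^{s\partial_x^2}g\|_{L^r(\T)}+s^{1/2}\|\partial_xe^{s\partial_x^2}g\|_{L^r(\T)}
\lesssim\|e^{t\partial_x^2/2}g\|_{L^r(\T)} .
\end{gather*}
As $\int_t^\infty s^{-3/2}e^{-y^2/8s}\,\dd s\lesssim\min\{t^{-1/2},y^{-1}\}$, it
follows that
\begin{equation}\label{eq:slice}
\|(\psi,\nabla\psi)(t,\cdot,z)\|_{L^r(\T)}
\lesssim(t+y^2)^{-1/2}\,\|e^{t\partial_x^2/2}g\|_{L^r(\T)} .
\end{equation}
On the lower half $\Dom_-=\T\times(0,a/2)$ we have $y\ge a/2$, so the Gaussian
absorbs all negative powers of $s$ as $s\downarrow0$. Since
$\|e^{s\partial_x^2}g\|_{H^2}\lesssim(1+s^{-5/4})\|g\|_{H^{-1/2}}$, we obtain
$\|\partial_z\theta(s)\|_{H^2(\Dom_-)}\lesssim s^{-3/2}e^{-c/s}\|g\|_{H^{-1/2}}$
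for some $c>0$ and all $s>0$. This is integrable on $(0,\infty)$, and therefore
\begin{equation}\label{eq:far}
\psi\in C([0,\infty);H^2(\Dom_-)),\qquad
\sup_{t\ge0}\|\psi(t)\|_{H^2(\Dom_-)}\lesssim\|g\|_{H^{-1/2}} .
\end{equation}

\emph{Step 3: Restoring the bottom.}
Fix a smooth $\chi(z)$ that vanishes near $0$ and equals $1$ for $z\ge a/2$. Put
\[
Y=\nabla^\perp(\chi\psi),\qquad Z=\nabla^\perp((1-\chi)\psi),\qquad
F=\nabla^\perp(2\chi'\partial_z\psi+\chi''\psi).
\]
The fields $Z$ and $F$ vanish outside $\Dom_-$. By \eqref{eq:far} they are
continuous in $L^2$ up to $t=0$, with norms $\lesssim\|g\|_{H^{-1/2}}$. We claim
that
\begin{equation}\label{eq:dec}
K(t)g=Y(t)+S(t)\p Z(0)+\int_0^tS(t-s)\p F(s)\,\dd s .
\end{equation}
It suffices to check this for scalar $g$. By Step 1, $Y(t)\in\mathcal V$ and
$Y'+AY=-\p F$ for $t>0$. Hence, for $\varepsilon>0$,
\begin{equation}\label{eq:duh}
S(t)Y(\varepsilon)=Y(t+\varepsilon)+\int_0^tS(t-s)\p F(s+\varepsilon)\,\dd s .
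\end{equation}
Let $f\in H$ and $\phi=S(t)f\in V$. As $\phi$ is orthogonal to gradients,
\eqref{eq:psi} and \eqref{eq:K} give
\begin{align*}
\langle Y(\varepsilon)+Z(\varepsilon),\phi\rangle
&=\int_0^aG_\varepsilon(a-z)\,
\langle e^{\varepsilon\partial_x^2}g,\phi_1(\cdot,z)\rangle\,\dd z\\
&\longrightarrow\langle g,\phi_1(\cdot,a)\rangle=\langle K(t)g,f\rangle
\qquad(\varepsilon\downarrow0).
\end{align*}
So the left side of \eqref{eq:duh} tends weakly to $K(t)g-S(t)\p Z(0)$, which
proves \eqref{eq:dec}.

The $L^r(0,a)$ norm of $y\mapsto(t+y^2)^{-1/2}$ is
$\lesssim t^{-\frac12+\frac1{2r}}$. Thus \eqref{eq:slice} bounds $\|Y(t)\|_r$ by
the first term in the lemma. By \eqref{eq:S}, the rest of \eqref{eq:dec} is
bounded by the second.
\end{proof}

\begin{corollary}\label{cor:kernel}
Assume Hypothesis~\ref{hyp}. If $2\le r<\infty$ and
$2\delta<\frac1r-\alpha-(\frac1q-\frac1r)_+$, then
\[
\|K(t)g\|_r\lesssim t^{-\frac12+\delta}\|g\|_X,\qquad g\in X,\quad 0<t\le T .
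\]
In particular, one can take $\delta>0$ for $r=4$, and $\delta>\frac1p$ for $r=2$.
\end{corollary}

\begin{proof}
Put $\sigma=\frac1r-2\delta>\alpha+(\frac1q-\frac1r)_+$. The Littlewood--Paley
blocks $(g_j)_{j\ge0}$ of $g$ satisfy
$\|g_j\|_{L^q}\lesssim2^{j\alpha}\|g\|_X$. Since $q\ge2$ and $\alpha<\frac12$,
this gives $\|g\|_{H^{-1/2}}\lesssim\|g\|_X$. We also have the standard Bernstein
inequalities
\[
\|g_j\|_{L^r}\lesssim2^{j(\frac1q-\frac1r)_+}\|g_j\|_{L^q},\qquad
\|e^{t\partial_x^2/2}g_j\|_{L^r}\lesssim e^{-ct4^j}\|g_j\|_{L^r}\quad(t\le T).
\]
See \cite[Lemmas 2.1 and 2.4]{BCD}; being instances of Young's inequality for
scalar kernels (of H\"older's inequality, for the first one with $r\le q$), they
hold for periodic $\HH$-valued functions. Summing over $j$ gives
\[
\|e^{t\partial_x^2/2}g\|_{L^r}\lesssim\sum_{j\ge0}2^{j\sigma}e^{-ct4^j}\|g\|_X
\lesssim t^{-\sigma/2}\|g\|_X,
\]
and Lemma~\ref{lem:kernel} yields the estimate. The upper bound on $2\delta$
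equals $\min\{\frac14,\frac12-\frac1q\}-\alpha>0$ for $r=4$, and
$\frac12-\alpha>\frac2p$ for $r=2$.
\end{proof}

\subsection{The convective term and the energy space}
For $f,\tilde f\in\Ls^4$ and $\phi\in V$ set
$\langle B(f,\tilde f),\phi\rangle=-\int_\Dom(f\cdot\nabla\phi)\cdot\tilde f$.
H\"older's inequality and the orthogonality of $f$ to gradients give
\begin{equation}\label{eq:B}
\|B(f,\tilde f)\|_{V^*}\le\|f\|_4\|\tilde f\|_4,\qquad
\langle B(f,\phi),\phi\rangle=0 .
\end{equation}
For $I=[t_0,t_1]$ let $\En(I)=C(I;H)\cap L^2(I;V)$. We use J.-L.~Lions' theorem
on linear equations in a Gelfand triple (see \cite[Chapter III, \S1]{Te}): for
$v_0\in H$ and $f\in L^2(I;V^*)$, the problem $v'+Av=f$, $v(t_0)=v_0$, has a
unique solution $v\in\En(I)$, and
$\frac12\frac{\dd}{\dd t}\|v\|^2+\|v\|_V^2=\langle f,v\rangle$. By
\eqref{eq:GN}, $\En(I)$ embeds in $L^4(I;\Ls^4)$ and
\begin{equation}\label{eq:lin}
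\|v\|_{L^4(I;\Ls^4)}\le C_0\big(\|v_0\|+\|f\|_{L^2(I;V^*)}\big),
\end{equation}
with $C_0$ independent of $I$.

\section{Well-Posedness}\label{sec:wp}

\subsection{Stokes Equations}

\begin{proposition}\label{prop:w}
Under Hypothesis~\ref{hyp}, formula \eqref{eq:w} defines an adapted process, which
has a version with paths in $C([0,T];H)\cap L^4(0,T;\Ls^4)$.
\end{proposition}

\begin{proof}
By stopping when $\int_0^t\|h_b\|_X^p\,\dd s$ reaches $n$ and letting
$n\to\infty$, we may assume that $\E\int_0^T\|h_b\|_X^p\,\dd s<\infty$. Consider
\[
w_\lambda(t)=\int_0^t(t-s)^{-\lambda}K(t-s)h_b(s)\,\dd W_\HH(s).
\]
Corollary~\ref{cor:kernel} with $r=2$, $\delta>\frac1p$, and H\"older's inequality
show that $w_0(t)$ exists as an It\^o integral in $H$ for every $t$. Since $A$ is
closed, the integral in \eqref{eq:w} belongs to $\Do(A)$ and $w=w_0$.

\emph{Step 1: Moments.} If $r=2\le m$ or $r=m\ge2$, every square integrable
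progressive integrand $\Phi$ satisfies
\begin{equation}\label{eq:BDG}
\E\Big\|\int_0^t\Phi\,\dd W_\HH\Big\|_r^m
\lesssim\E\Big\|\Big(\int_0^t|\Phi|^2\,\dd s\Big)^{1/2}\Big\|_r^m
\le\E\Big(\int_0^t\|\Phi\|_r^2\,\dd s\Big)^{m/2}.
\end{equation}
For $r=2$ the first step is the Burkholder--Davis--Gundy inequality in $H$. For
$r=m$ it is the same inequality in $\R^2$, applied at almost every point of $\Dom$
and integrated. The second step is Minkowski's inequality. Let $m\le p$ and
$\lambda<\delta$, with $\delta$ as in Corollary~\ref{cor:kernel}. Then Young's
convolution inequality gives
\begin{align*}
\E\int_0^T\|w_\lambda\|_r^m\,\dd t
&\lesssim\E\int_0^T\Big(\int_0^t(t-s)^{-1+2(\delta-\lambda)}
\|h_b(s)\|_X^2\,\dd s\Big)^{m/2}\dd t\\
&\lesssim\E\int_0^T\|h_b\|_X^m\,\dd s<\infty .
\end{align*}
The choice $r=m=4$, $\lambda=0$ shows that $w\in L^4(0,T;\Ls^4)$ almost surely.

\emph{Step 2: Continuity.} The choice $r=2$, $m=p$, $\frac1p<\lambda<\delta$ shows
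that $w_\lambda(t)$ exists for almost every $t$ and that
$w_\lambda\in L^p(\Omega\times(0,T);H)$. In particular
$\int_0^t(t-s)^{\lambda-1}(\E\|w_\lambda(s)\|^2)^{1/2}\,\dd s<\infty$, so the
stochastic Fubini theorem applies. Using $S(t-s)K(s-\tau)=K(t-\tau)$ and Euler's
beta integral, we find
\[
w(t)=\frac{\sin\pi\lambda}{\pi}\int_0^t(t-s)^{\lambda-1}S(t-s)w_\lambda(s)\,\dd s
\quad\text{almost surely.}
\]
Since $\lambda>\frac1p$, this convolution maps $L^p(0,T;H)$ into $C([0,T];H)$. In
fact it is bounded into the supremum norm by H\"older's inequality, and it
preserves continuous functions, which are dense.
\end{proof}

\begin{remark}[Agreement with the formulation of \cite{AL}]
In \cite{AL}, formula \eqref{eq:w} is written with the operator $A_q=-\p\Delta$ on
solenoidal $W^{2,q}$ fields satisfying the homogeneous boundary conditions. By
Green's formula $A_q\subset A$, so its semigroup is a restriction of $S$ and the
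process $w$ is the same. If $\alpha<\frac1q-\frac2p$, as assumed there, then
Corollary~\ref{cor:kernel} allows $\delta>\frac1p$ for $r=q$, and \eqref{eq:BDG}
with $r=m=q$ also gives $w(t)\in L^q$ almost surely for each $t$. Equation
\eqref{eq:v} is tested in \cite{AL} against a class of fields lying between
$\mathcal V$ and $V$. By the density of $\mathcal V$, this is equivalent to
\eqref{eq:v}.
\end{remark}

\begin{remark}[The case $q=2$]\label{rem:q2}
This remark is not needed for the two theorems. It shows that
Proposition~\ref{prop:w}, and with it the rest of the paper, also holds for
$X=L^2(\T;\HH)$ and $p>4$. For $r=2$, Lemma~\ref{lem:kernel} gives
$\delta=\frac14>\frac1p$. For $r=4$, the last two terms of \eqref{eq:dec} have
$\delta=\frac14$, so only $Y$ needs attention. Put
$\mu(\tau,s)=\|e^{\tau\partial_x^2/2}h_b(s)\|_{L^4(\T)}$. In the middle term of
\eqref{eq:BDG}, apply Minkowski's inequality in $x$ only. By \eqref{eq:slice} and
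the Cauchy--Schwarz inequality, the contribution of $Y$ is controlled by the
expectation of
\begin{align*}
\int_0^a\Big(\int_0^t\frac{\mu(\tau,t-\tau)^2}{\tau+y^2}\,\dd\tau\Big)^2\dd y
&\lesssim\int_0^a y^{-1/2}\int_0^t
\frac{\tau^{1/4}\mu(\tau,t-\tau)^4}{\tau+y^2}\,\dd\tau\,\dd y\\
&\lesssim\int_0^t\big(\tau^{1/8}\mu(\tau,t-\tau)\big)^4\,\frac{\dd\tau}\tau .
\end{align*}
By $H^{1/4}(\T)\subset L^4(\T)$ and Plancherel's theorem, the function
$\tau\mapsto\tau^{1/8}\mu(\tau,s)$ has norm $\lesssim\|h_b(s)\|_X$ in $L^2$ and in
$L^\infty$ of $((0,T),\dd\tau/\tau)$, hence in $L^4$. Integrating in $t$, we
obtain again $\E\int_0^T\|w\|_4^4\,\dd t\lesssim\E\int_0^T\|h_b\|_X^4\,\dd s$.
\end{remark}

\subsection{Auxiliary Navier--Stokes Type Equations}
The next statement is deterministic.

\begin{proposition}\label{prop:v}
For $u_0\in H$ and $w\in L^4(0,T;\Ls^4)$, equation \eqref{eq:v} has a unique
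solution $v\in\En([0,T])$. It depends continuously on $(u_0,w)$.
\end{proposition}

\begin{proof}
\emph{Step 1: One energy estimate.}
Let $v,\bar v\in\En(I)$, $I=[0,\tau]$, be solutions with data $(u_0,w)$ and
$(\bar u_0,\bar w)$. Put $u=v+w$, $\bar u=\bar v+\bar w$, $d=v-\bar v$,
$e=w-\bar w$ and $\rho=\|\bar u\|_4+\|e\|_4\in L^4(I)$. We have
\[
B(u,u)-B(\bar u,\bar u)=B(u,d)+B(\bar u+d+e,e)+B(d+e,\bar u).
\]
The first term on the right vanishes when tested with $d$. By \eqref{eq:B},
\eqref{eq:GN} and Young's inequality,
\begin{align*}
\tfrac12\tfrac{\dd}{\dd t}\|d\|^2+\|d\|_V^2
&\le\rho\,(\|d\|_4+2\|e\|_4)\,\|d\|_V\\
&\le\tfrac12\|d\|_V^2+C\rho^4\|d\|^2+C\rho^2\|e\|_4^2 .
\end{align*}
Gronwall's lemma gives
\begin{equation}\label{eq:stab}
\|d\|_{\En(I)}^2\le C\exp\Big(C\int_I\rho^4\,\dd t\Big)
\Big(\|u_0-\bar u_0\|^2+\int_I\rho^2\|e\|_4^2\,\dd t\Big).
\end{equation}
This proves uniqueness and continuous dependence. If we compare with the zero
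solution $\bar v=\bar w=0$, then $\rho=\|w\|_4$, so \eqref{eq:stab} also bounds
$\|v\|_{\En(I)}$ independently of $\tau$.

\emph{Step 2: Existence.}
Let $t_0<T$ and $v_0\in H$. Choose $I=[t_0,t_1]$ so short that
$S(\cdot-t_0)v_0+w$ has norm at most $1/(8C_0)$ in $L^4(I;\Ls^4)$. By \eqref{eq:B}
and \eqref{eq:lin}, the map
\[
u\mapsto S(\cdot-t_0)v_0+w-\int_{t_0}^{\cdot}S(\cdot-s)B(u(s),u(s))\,\dd s
\]
sends the closed ball of radius $1/(4C_0)$ in $L^4(I;\Ls^4)$ to itself, with
Lipschitz constant at most $\frac12$. If $u$ is its fixed point, then
$v=u-w\in\En(I)$ solves the equation on $I$ with $v(t_0)=v_0$.

Let $T^*>0$ be the supremum of the $\tau\le T$ such that \eqref{eq:v} is solvable
on $[0,\tau]$. By Step 1 these solutions agree and $v\in L^4(0,T^*;\Ls^4)$. Then
$B(v+w,v+w)\in L^2(0,T^*;V^*)$, so $v\in\En([0,T^*])$ by Lions' theorem. If
$T^*<T$, the local construction at $t_0=T^*$ would extend $v$. Hence $T^*=T$.
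\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $w$ from Proposition~\ref{prop:w}, define $v$ path by path by
Proposition~\ref{prop:v}, and put $u=v+w$. The paths have the regularity required
in Definition~\ref{def}. The solution is unique, because \eqref{eq:w} determines
the continuous process $w$ up to indistinguishability and $w$ determines $v$.

For measurability, recall that a continuous injection between separable Banach
spaces maps Borel sets to Borel sets (Lusin--Souslin). So $w|_{[0,t]}$, which is
$\mathcal F_t$-measurable in $L^2(0,t;H)$, is $\mathcal F_t$-measurable in
$L^4(0,t;\Ls^4)$. By Proposition~\ref{prop:v} on $[0,t]$, the path $v|_{[0,t]}$ is
$\mathcal F_t$-measurable in $\En([0,t])$. Thus $u,v,w$ are adapted and continuous
in $H$. They are therefore progressively measurable in $H$, and by the same Borel
property in $\Ls^4$, respectively $V$.
\end{proof}

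\section{Interior Regularity}\label{sec:int}

Let $\En_\loc$ be the space of functions $f$ on $(0,T)\times\Dom$ such that
$\eta f\in C([0,T];L^2)\cap L^2(0,T;H^1)$ for all
$\eta\in C_c^\infty((0,T)\times\Dom)$. The Gagliardo--Nirenberg inequality gives
$\En_\loc\subset L^4_\loc$. A divergence-free field satisfies
$\Delta f=\nabla^\perp\curl f$. So interior regularity for the Laplacian gives
$\|f\|_{H^{k+1}(U')}\le C(\|\curl f\|_{H^k(U)}+\|f\|_{L^2(U)})$ for
$U'\Subset U\Subset\Dom$. Using this with $k=0,1$, we see that for divergence-free
$f\in C((0,T);L^2_\loc)$,
\begin{equation}\label{eq:ell}
\curl f\in\En_\loc\quad\Longrightarrow\quad f,\nabla f\in\En_\loc .
\end{equation}

\subsection{Stokes Equations}

\begin{lemma}\label{lem:wint}
Almost surely, $(\partial_t-\Delta)\curl w=0$ in distributions on
$(0,T)\times\Dom$, and $w\in\En_\loc$.
\end{lemma}

\begin{proof}
If $A\phi=\nu\phi$, then \eqref{eq:K} shows that
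\[
\langle w(t),\phi\rangle
=\int_0^te^{-\nu(t-s)}\langle h_b(s),\phi_1(\cdot,a)\rangle\,\dd W_\HH(s).
\]
By It\^o's formula,
\[
\langle w(t),\phi\rangle+\int_0^t\langle w,A\phi\rangle\,\dd s
=\int_0^t\langle h_b,\phi_1(\cdot,a)\rangle\,\dd W_\HH .
\]
Eigenfunctions span a dense subspace of $\Do(A)$, so this identity holds for all
$\phi\in\Do(A)$. Take $\phi=\nabla^\perp\varphi$, with $\varphi$ in a countable
dense subset of $C_c^\infty(\Dom)$. The right side vanishes and
$A\phi=-\nabla^\perp\Delta\varphi$, which is the first claim. Distributional
solutions of the heat equation are smooth, so \eqref{eq:ell} gives the second.
\end{proof}

\subsection{Navier--Stokes Equations}

\begin{lemma}\label{lem:drift}
Let $u\in L^4_\loc$ and $\zeta,F\in L^2_\loc$ satisfy
$(\partial_t-\Delta)\zeta+\div(u\zeta)=\div F$ in distributions on
$(0,T)\times\Dom$. Then $\zeta\in\En_\loc$.
\end{lemma}

\begin{proof}
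On $(0,T)\times\R^2$ let $\mathcal Df(t)=\int_0^te^{(t-s)\Delta}f(s)\,\dd s$. The
energy identity and the Gagliardo--Nirenberg inequality show, first for smooth
data and then by density, that $\xi=\mathcal D(f_0+\div F_0)$ satisfies
\begin{equation}\label{eq:heat}
\|\xi\|_{L^4}\lesssim\|\xi\|_{C([0,T];L^2)\cap L^2(0,T;H^1)}
\lesssim\|f_0\|_{L^{4/3}}+\|F_0\|_{L^2},
\end{equation}
where the Lebesgue norms are in space-time. Hence
$\mathcal D\div=\div\mathcal D$ maps $L^2$ to $L^4$ and $L^{4/3}$ to $L^2$. Each
point of $(0,T)\times\Dom$ has a neighbourhood $Q$, which we regard as a subset of
$(0,T)\times\R^2$, with $\|u\|_{L^4(Q)}$ so small that
$M\xi=\mathcal D\div(\mathbf 1_Qu\,\xi)$ has norm at most $\frac12$ on both $L^2$
and $L^4$.

For $\eta\in C_c^\infty(Q)$, the product rule gives
$(1+M)(\eta\zeta)=\mathcal D(f_0+\div F_0)$, with
\[
f_0=\zeta(\partial_t\eta+\Delta\eta)+(u\zeta-F)\cdot\nabla\eta\in L^{4/3},\qquad
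F_0=\eta F-2\zeta\nabla\eta\in L^2 .
\]
By \eqref{eq:heat} the right side lies in $L^2\cap L^4$. The Neumann series for
$(1+M)^{-1}$ converges in both spaces, so $\eta\zeta\in L^4$. Then
$u\eta\zeta\in L^2$, and \eqref{eq:heat} gives
$\eta\zeta\in C([0,T];L^2)\cap L^2(0,T;H^1)$. A partition of unity finishes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:int}]
We argue path by path. By Lemma~\ref{lem:wint}, $u=v+w\in\En_\loc$. Taking the
curl of \eqref{eq:v} and adding the equation for $\curl w$, we find that
$\omega=\curl u\in L^2_\loc$ satisfies
\[
(\partial_t-\Delta)\omega+\div(u\omega)=0 .
\]
Suppose that all spatial derivatives of $u$ of order at most $k$ belong to
$\En_\loc$, as is the case for $k=0$. For $|\gamma|=k$, the function
$\zeta=\partial^\gamma\omega\in L^2_\loc$ solves the equation of
Lemma~\ref{lem:drift} with
\[
F=-\sum_{\beta<\gamma}\binom\gamma\beta\,
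\partial^{\gamma-\beta}u\;\partial^\beta\omega .
\]
Each factor contains at most $k$ derivatives of $u$ and so lies in $L^4_\loc$.
Hence $F\in L^2_\loc$, and the lemma gives $\partial^\gamma\omega\in\En_\loc$. By
\eqref{eq:ell}, $\nabla\partial^\gamma u\in\En_\loc$, which completes the
induction.

Thus $u\in C((0,T);H^k_\loc)$ for every $k$, and Sobolev's embedding gives the
assertion on compact subintervals of $(0,T)$. To include $t=T$ we proceed as in
\cite{AL}: extend $h_b$ by zero, solve on $[0,T+1]$ and use uniqueness.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABL}
A.~Agresti, A.~Blessing and E.~Luongo.
Global well-posedness of 2D Navier--Stokes with Dirichlet boundary fractional
noise. arXiv:2407.03988.

\bibitem{AL}
A.~Agresti and E.~Luongo.
Global well-posedness and interior regularity of 2D Navier--Stokes equations with
stochastic boundary conditions. \emph{Math. Ann.} 390, 2024.
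Numbering as in arXiv:2306.11081.

\bibitem{BCD}
H.~Bahouri, J.-Y.~Chemin and R.~Danchin.
\emph{Fourier Analysis and Nonlinear Partial Differential Equations}.
Springer, 2011.

\bibitem{BHHS}
T.~Binz, M.~Hieber, A.~Hussein and M.~Saal.
The primitive equations with stochastic wind driven boundary conditions.
arXiv:2009.09449.

\bibitem{DD}
G.~Da Prato and A.~Debussche.
Two-dimensional Navier--Stokes equations driven by a space-time white noise.
\emph{J. Funct. Anal.} 196:180--210, 2002.

\bibitem{DKZ}
G.~Da Prato, S.~Kwapie\'n and J.~Zabczyk.
Regularity of solutions of linear stochastic equations in Hilbert spaces.
\emph{Stochastics} 23:1--23, 1987.

\bibitem{DZ93}
G.~Da Prato and J.~Zabczyk.
Evolution equations with white-noise boundary conditions.
\emph{Stochastics Stochastics Rep.} 42:167--182, 1993.

\bibitem{DZ96}
G.~Da Prato and J.~Zabczyk.
\emph{Ergodicity for Infinite Dimensional Systems}.
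Cambridge University Press, 1996.

\bibitem{Ho}
E.~Hopf.
Ein allgemeiner Endlichkeitssatz der Hydrodynamik.
\emph{Math. Ann.} 117:764--775, 1941.

\bibitem{NVW}
J.~van Neerven, M.~Veraar and L.~Weis.
Stochastic maximal $L^p$-regularity.
\emph{Ann. Probab.} 40:788--812, 2012.

\bibitem{Os}
C.~W.~Oseen.
\emph{Neuere Methoden und Ergebnisse in der Hydrodynamik}.
Akademische Verlagsgesellschaft, Leipzig, 1927.

\bibitem{Se}
J.~Serrin.
On the interior regularity of weak solutions of the Navier--Stokes equations.
\emph{Arch. Rational Mech. Anal.} 9:187--195, 1962.

\bibitem{So}
R.~B.~Sowers.
Multidimensional reaction-diffusion equations with white noise boundary
perturbations. \emph{Ann. Probab.} 22:2071--2121, 1994.

\bibitem{St}
M.~Struwe.
On partial regularity results for the Navier--Stokes equations.
\emph{Comm. Pure Appl. Math.} 41:437--458, 1988.

\bibitem{Ta}
S.~Takahashi.
On interior regularity criteria for weak solutions of the Navier--Stokes
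equations. \emph{Manuscripta Math.} 69:237--254, 1990.

\bibitem{Te}
R.~Temam.
\emph{Navier--Stokes Equations: Theory and Numerical Analysis}.
AMS Chelsea, 2001.

\bibitem{Zo}
T.~Z\"ochling.
Global well-posedness of the primitive equations with stochastic wind-driven
boundary conditions. arXiv:2609.11734, 2026.

\end{thebibliography}
\end{document}
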